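\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\v}[1]{\bm{#1}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\no}[1]{\langle:\!#1\!:\rangle}

\title{Born-Oppenheimer Renormalization Group for High Energy Scattering: the Nonlinear Term beyond the Dilute Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{two}, Duan, Kovner and Lublinsky derived the Born-Oppenheimer (BO) evolution of the gluon TMD and PDF, which contains a term with four gluon fields. They estimated this term with an ansatz not intended for small $x$, and found a stimulated emission correction of order $\alpha_s/Q^2$ that resembles shadowing. Here we calculate it without that ansatz. For the PDF its $1/Q^2$ part is the $x$-derivative of a flux, which is given by the color octet double gluon distribution at zero distance. For uncorrelated gluons the flux is a principal value integral of the squared gluon GPD. The ERBL region, which the ansatz omits, enters with a negative sign. It cancels the correction completely for a boost invariant classical field, and reverses its sign for $xG\propto x^{-\lambda}$, whatever the profile of the double distribution. At small $x$ the correction is therefore antishadowing, and for the standard profile we obtain its coefficient in closed form. For the TMD we find a nonlinear term that carries no factor $1/Q^2$. Finally, the four-field term has a leading twist part. It cancels the logarithms generated by the shift $Q^2\to Q^2/\zeta$ found in \cite{two}, so that at leading logarithmic accuracy the BO evolution of the PDF has the BFKL anomalous dimension.
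\end{abstract}

\section{Introduction}

Duan, Kovner and Lublinsky \cite{one,two,three} have proposed to organize QCD evolution as a sequence of Born-Oppenheimer (BO) approximations. Gluon modes enter the light cone wave function (LCWF) of a fast projectile in order of increasing frequency $k^-$. Each new ``window'' of modes is emitted by the slower modes already present. A single wave function then contains both DGLAP and BFKL splittings.

We label a gluon by $k=(x,\v k)$, with $x=k^+/P^+$, and use
\begin{equation}
\int_k\equiv\int dx\,d^2\v k,\qquad [a^a_i(k),a^{\dagger b}_j(k')]=\delta^{ab}\delta_{ij}\delta(x-x')\delta^2(\v k-\v k').
\end{equation}
In this normalization the LCWF of \cite{one}, evolved from frequency $E_0$ to $E$, is
\begin{equation}\label{psi}
|\Psi\rangle_E={\cal P}\exp\left\{i\frac{\sqrt{\alpha_s}}{\pi}\int_{E_0<p^-<E}\frac{d\xi\, d^2\v p}{\sqrt\xi\,|\v p|}\Big[a^{\dagger a}_i(p)J^a_i(p)+h.c.\Big]\right\}|\Psi\rangle_{E_0}.
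\end{equation}
Here $p=(\xi,\v p)$ is the emitted gluon, ${\cal P}$ orders in $p^-$, and
\begin{align}
J^a_i(p)&=\int_k\theta\big(\zeta_0(\v k,\v k-\v p)-\zeta\big)\,v^i_{mn}(\zeta,\hat{\v p})\,a^\dagger_m(k-p)T^aa_n(k),\qquad \zeta=\frac{\xi}{x},\label{J}\\
v^i_{mn}(\zeta,\hat{\v p})&=\sqrt{1-\zeta}\left[\delta_{mn}\hat p_i+\frac{\zeta}{1-\zeta}\delta_{in}\hat p_m-\zeta\,\delta_{im}\hat p_n\right],\qquad \hat{\v p}=\frac{\v p}{|\v p|}.
\end{align}
The step function requires $p$ to have the highest frequency in the vertex:
\begin{equation}\label{z0}
\zeta_0(\v k,\v k')=\frac{\v p^2}{\max\{\v k^2,\ \v p^2+\v k'^2\}},\qquad \v p=\v k-\v k'.
\end{equation}
Two properties of the vertex will be needed:
\begin{equation}\label{vv}
\hat p_iv^i_{mn}=\sqrt{1-\zeta}\left[\delta_{mn}+\frac{\zeta^2}{1-\zeta}\hat p_m\hat p_n\right],\qquad
\frac12v^i_{mn}(\zeta,\hat{\v p})v^i_{mn}(\zeta,\hat{\v q})=\zeta P(\zeta)\,\hat{\v p}\cdot\hat{\v q},
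\end{equation}
where $P(\zeta)=\frac{\zeta}{1-\zeta}+\frac{1-\zeta}{\zeta}+\zeta(1-\zeta)$. As in \cite{one,two,three}, there are no quarks and the coupling is fixed. We write
\begin{equation}
\eta=\ln\frac{E}{E_0},\qquad s=2P^+E,\qquad Q^2=xs,\qquad \ab=\frac{\alpha_sN_c}{\pi}.
\end{equation}

Ref.~\cite{two} studied the transverse momentum distribution (TMD) ${\cal T}(k)=\langle a^\dagger(k)a(k)\rangle_E$ and the parton distribution (PDF) $G=\int d^2\v k\,{\cal T}$ in this state. For the TMD it obtained the Collins-Soper-Sterman equation with a nonlinear correction proportional to $1/Q^2S_\perp$, where $S_\perp$ is the area of the projectile. For the PDF it obtained
\begin{equation}\label{DKL}
\frac{\partial [xG(x,Q^2)]}{\partial\ln Q^2}=\ab\int_x^1d\zeta\,\hat P(\zeta)\,\frac x\zeta G\Big(\frac x\zeta,\frac{Q^2}{\zeta}\Big)-c_0\frac{\alpha_sN_c}{N_c^2-1}\frac{[xG]^2}{Q^2S_\perp},\qquad c_0>0,
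\end{equation}
where $\hat P$ is $P$ with the virtual term included. This differs from DGLAP in two ways. First, the scale on the right is $Q^2/\zeta$, and the importance of this shift was left in \cite{two} as an open question. Second, there is a negative nonlinear term, attributed to stimulated emission, with one power of $\alpha_s$ less than the GLR term \cite{GLR}.

The nonlinear terms come from the average of four gluon fields. In \cite{two} this average was estimated in a ``dilute approximation'', which sets the momenta of the two created gluons equal to those of the two annihilated ones. The authors warn that this is not justified for the longitudinal momenta, particularly at small $x$, and that a better treatment would involve generalized parton distributions (GPDs). The purpose of the present paper is to calculate the four-field term without this approximation. We will find that both modifications of DGLAP in \eqref{DKL} change qualitatively.

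We note that Bose factors were introduced into the DGLAP equation on kinetic grounds in \cite{MMM}, and were recently discussed for a Lindblad evolution in $\ln Q^2$ in \cite{BOP}. The classical fields contained in \eqref{psi} were analyzed in \cite{BDK}. To our knowledge the four-field term of the BO evolution has not been evaluated beyond the ansatz of \cite{two}. The shift $Q^2/\zeta$, on the other hand, is familiar from ordering in the fluctuation lifetime \cite{DMS}, and its double logarithms are known to be canceled in QCD by color coherence \cite{CCFM,DM}. Our contribution on this point is to show that the LCWF \eqref{psi} contains the cancellation, and that it resides in the four-field term.

The plan of the paper is the following. In Section 2 we expand the four-field term at large $Q^2$ for a general state. For the TMD a term of order $(Q^2)^0$ survives, Eqs.~\eqref{tmdgen} and \eqref{tmd}. It comes from pairs in which one gluon is much softer than the other.

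In Section 3 we turn to the PDF. Here the nonlinear term starts at order $1/Q^2$ and is the derivative of a flux, Eq.~\eqref{flux}. For uncorrelated gluons we express the flux through the GPD, Eq.~\eqref{pv}. The sign in \eqref{DKL} is recovered when the GPD is concentrated at small skewness. At small $x$ we show that the sign is the opposite, Eqs.~\eqref{sign}--\eqref{anti}. This is our main result.

In Section 4 we show that the four-field term also contributes at leading twist and leading order in $N_c$, and that this contribution removes the logarithms due to the shift. Section 5 contains our conclusions.

\section{The evolution: the gluon TMD}

\subsection{The four-field term -- generalities}

The TMD and the PDF can be treated together by considering
\begin{equation}
N_f=\int_kf(k)\,a^{\dagger a}_i(k)a^a_i(k).
\end{equation}
Let $X$ be the $a^\dagger J$ part of the exponent in \eqref{psi}, without the factor $i$, for a thin window at frequency $E$. The modes in the window are initially empty. One step of the evolution therefore changes $\langle N_f\rangle$ by
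\begin{equation}
\langle X^\dagger N_fX\rangle-\tfrac12\langle\{X^\dagger X,N_f\}\rangle={\rm Re}\,\langle X^\dagger[N_f,X]\rangle.
\end{equation}
The commutator multiplies the vertex by
\begin{equation}\label{Df}
\Delta_f=f(p)+f(k-p)-f(k).
\end{equation}
Denote by $J_f$ the operator \eqref{J} with $\Delta_f$ inserted in the integrand. At fixed $\v p$ the width of the window is $d\xi/\xi=d\eta$, so that
\begin{equation}\label{master}
\frac{\partial\langle N_f\rangle}{\partial\eta}=\frac{\alpha_s}{\pi^2}\int\frac{d^2\v p}{\v p^2}\,{\rm Re}\,\langle J^{a\dagger}_i(p)J^a_{f,i}(p)\rangle_E,\qquad \xi=\frac{\v p^2}{s}.
\end{equation}
This equation follows from \eqref{psi} with no further approximation. It combines the ``Lindblad'' and ``real'' terms of \cite{two}.

Normal ordering splits \eqref{master} into a one-body term and the four-field term $\no{J^\dagger J_f}$. The first is the linear term of \cite{two}. For $f=f(x)$ and $\v k^2\ll\v p^2$ we have $\zeta_0\approx1/2$, and by \eqref{vv} it equals
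\begin{equation}\label{lin}
\ab\int dx\,G(x)\int_0^{1/2}d\zeta\,P(\zeta)\big[f(\zeta x)+f((1-\zeta)x)-f(x)\big].
\end{equation}
Since $G$ is taken at fixed $E$, this is the first term in \eqref{DKL}. We label the four-field term by $NL$.

\subsection{The expansion at large $Q^2$}

In $\no{J^\dagger J_f}$ the operator $J_f$ acts on the measured gluon and $J^\dagger$ on a second gluon, which we call the partner. Take $f$ smooth and supported away from $x=0$. It is convenient to use the fields
\begin{equation}
F(x,\v k)=\sqrt x\,a(x,\v k),\qquad F(-x,-\v k)=F^\dagger(x,\v k),\qquad x>0.
\end{equation}
Up to normalization and phase these are the Fourier components of the field strength $F^{+i}$. In this section and the next we make two assumptions about the normal ordered correlator of four $F$'s.
\begin{itemize}
\item[(a)] All its transverse momenta are below some scale $\mu$, with $\epsilon\equiv\mu^2/Q^2\ll1$.
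\item[(b)] For the modes with $k^-<E$ it coincides with a bounded function that is uniformly H\"older continuous in the longitudinal fractions, with an exponent $0<\beta<1$. This includes zero fraction, where $F^\dagger(0,\v l)=F(0,-\v l)$.
\end{itemize}
Assumption (a) selects the leading order in $\alpha_s$, with the same counting as in \cite{two}. A gluon with $|\v k|\gtrsim Q$ has to be produced perturbatively, and we return to such gluons in Section 4. Assumption (b) allows for a $dx/x$ spectrum. It is obeyed by the soft field that \eqref{psi} generates from a color charge, $F_i(x,\v l)\propto i\,l_i\rho(\v l)/\v l^2$. We assume neither factorization nor small occupation numbers.

By (a), $|\v p|<2\mu$ and $\xi=O(\epsilon)$. At the measured vertex we then have $f(p)=0$, the step function equals unity, and $v^i_{mn}=\hat p_i\delta_{mn}+O(\epsilon)$. At the partner vertex we therefore need only the component along $\hat{\v p}$. Using \eqref{vv}, with $\v l'=\v l-\v p$ and $\zeta=\xi/x'$,
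\begin{equation}\label{partner}
\hat p_iJ^{a\dagger}_i=\int d^2\v l\int_{\xi/\zeta_0(\v l,\v l')}^1\frac{dx'}{x'}\left[\delta_{mn}+\frac{\zeta^2}{1-\zeta}\hat p_m\hat p_n\right]F^\dagger_m(x',\v l)T^aF_n(x'-\xi,\v l').
\end{equation}
This vertex cannot be replaced by its eikonal limit, because the region $x'\sim\xi$ has a finite weight.

The total weight of the $x'$ integral is bounded by $\int dx'/(x'-\xi)\le\ln(s/\v l'^2)$. Up to a constant, the same bound holds for the component of $J^\dagger$ that we have dropped. By (b) we may then omit the shift by $\xi$ in the arguments of the fields at both vertices, with an error $O(\epsilon^\beta\ln\epsilon)$. Define
\begin{equation}
{\cal B}^a_{mn}(x';\v l,\v l')=F^\dagger_m(x',\v l)T^aF_n(x',\v l'),
\end{equation}
and write ${\cal B}(x')={\cal B}(0)+[{\cal B}(x')-{\cal B}(0)]$. Inside the correlator the second piece is $O(x'^\beta)$. Its integral can be extended to $x'=0$ with an error $O(\epsilon^\beta)$, since $\xi/\zeta_0\le5\mu^2/s$. Its $\hat p_m\hat p_n$ part is at most of order $\xi^\beta\ln(1+\v p^2/\v l'^2)$. All these logarithms are integrable over $\v l$. For ${\cal B}(0)$ the $x'$ integral is elementary. To this accuracy
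\begin{equation}\label{step}
\hat p_iJ_i^{a\dagger}=\int d^2\v l\left\{\int_0^1\frac{dx'}{x'}\big[{\cal B}^a_{mm}(x')-{\cal B}^a_{mm}(0)\big]+\Big[\delta_{mn}\ln\frac1\xi+W_{mn}(\zeta_0)\Big]{\cal B}^a_{mn}(0)\right\},
\end{equation}
where
\begin{equation}
W_{mn}(\zeta)=\delta_{mn}\ln\zeta-\hat p_m\hat p_n\big[\zeta+\ln(1-\zeta)\big].
\end{equation}

The matrix $T^a$ is antisymmetric, and the fields commute under normal ordering. Hence (b) implies
\begin{equation}
{\cal B}^a_{mn}(0;\v l,\v l')=-{\cal B}^a_{nm}(0;-\v l',-\v l).
\end{equation}
The map $(\v l,\v l')\to(-\v l',-\v l)$ leaves $\v p$ fixed. It follows that $\int d^2\v l\,{\cal B}^a_{mm}(0)=0$, which removes both the subtraction and $\ln\xi$ from \eqref{step}. For the same reason only the antisymmetric part of $W$ contributes. We arrive at
\begin{equation}\label{key}
\hat p_iJ^{a\dagger}_i(p)=\rho^a(-\v p)+\sigma^a(\v p)+O(\epsilon^\beta\ln\epsilon),
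\end{equation}
valid inside the correlator, with
\begin{align}
\rho^a(\v p)&=\int_0^1dx'\rho^a(x',\v p),\qquad \rho^a(x',\v p)=\int d^2\v l\;a^\dagger_m(x',\v l-\v p)T^aa_m(x',\v l),\\
\sigma^a(\v p)&=\frac12\int d^2\v l\,\big[W_{mn}(\zeta_0(\v l,\v l'))-W_{mn}(\zeta_0(\v l',\v l))\big]\,{\cal B}^a_{mn}(0;\v l,\v l').\label{sigma}
\end{align}
The first operator is the color charge density, and we have just seen that its $x'$ integral converges. The second collects the partners with $x'\sim\xi$. The two behave oppositely under conjugation:
\begin{equation}\label{herm}
\rho^{a}(\v p)^\dagger=\rho^a(-\v p),\qquad \sigma^{a}(\v p)^\dagger=-\sigma^a(-\v p).
\end{equation}
If two operators have opposite signs in \eqref{herm}, the real part of their normal ordered correlator is odd in $\v p$ and drops out of \eqref{master}. As a result the TMD is sensitive only to $\sigma$, and the PDF only to $\rho$.

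\subsection{The nonlinear term in the TMD evolution}

For $f=f(x,\v k)$ the measured vertex at leading power is
\begin{equation}
J^a_{f,i}=\hat p_i\int_k\big[f(x,\v k-\v p)-f(x,\v k)\big]\,a^\dagger_j(x,\v k-\v p)T^aa_j(x,\v k).
\end{equation}
The bracket is $O(|\v p|)$, so the $\v p$ integral of the error term in \eqref{key} converges. The coefficient of $\hat p_i$ conjugates like $\sigma$, and so $\rho$ drops out. The two terms in the bracket give equal contributions, as one sees by conjugating the first and changing $\v p\to-\v p$. Thus
\begin{equation}\label{tmdgen}
\frac{\partial{\cal T}(x,\v k)}{\partial\eta}\bigg|_{NL}=-\frac{2\alpha_s}{\pi^2}\int\frac{d^2\v p}{\v p^2}\,{\rm Re}\,\no{\sigma^a(\v p)\,a^\dagger_j(x,\v k-\v p)T^aa_j(x,\v k)}+O(\epsilon^\beta\ln\epsilon).
\end{equation}

\subsubsection*{Uncorrelated gluons}

To see what \eqref{tmdgen} does, we take the gluons to be uncorrelated, as in \cite{two}, but impose nothing on their longitudinal momenta. That is, we replace the four-point function by the sum of its pair contractions. This is appropriate for a large nucleus made of independent color singlet nucleons. For unpolarized gluons spread uniformly over a large area,
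\begin{equation}\label{M}
\no{F^{\dagger a}_i(x,\v k)F^b_j(x',\v l)}=\frac{\delta^{ab}\delta_{ij}}{2(N_c^2-1)}\frac{(2\pi)^2\delta^2(\v k-\v l)}{S_\perp}\,M(x,x';\v k).
\end{equation}
We take $M$ real and even in $\v k$, with $M(x,x;\v k)=x{\cal T}(x,\v k)$. The fraction $x'$ can have either sign, and for $x'<0$ Eq.~\eqref{M} is the average $\langle a^\dagger a^\dagger\rangle$.

The contraction inside one bilinear vanishes because ${\rm tr}\,T^a=0$. The other two have color factors $T^a_{bc}T^a_{cb}=-T^a_{bc}T^a_{bc}=N_c(N_c^2-1)$. With $\v l-\v l'=\v k-\v k'$ and $(2\pi)^2\delta^2(0)=S_\perp$ we find
\begin{align}\label{wick}
\no{{\cal B}^a_{mn}(x';\v l,\v l')\,{\cal B}^a_{jj}(x;\v k',\v k)}=\frac{\pi^2N_c\,\delta_{mn}}{(N_c^2-1)S_\perp}\Big[&\delta^2(\v l-\v k)\,M(x,x';\v k)M(x,x';\v k')\nonumber\\
-\,&\delta^2(\v l+\v k')\,M(x,-x';\v k)M(x,-x';\v k')\Big].
\end{align}
The dilute approximation corresponds to the first term at $x'\approx x$. Both contractions are familiar from the study of Bose enhancement in the CGC \cite{ridge}, where they add. Here they come with opposite signs.

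Inserting \eqref{wick} at $x'=0$ into \eqref{tmdgen} gives
\begin{equation}\label{tmd}
\frac{\partial[x{\cal T}(x,\v k)]}{\partial\eta}\bigg|_{NL}=-\frac{2\alpha_sN_c}{N_c^2-1}\frac{M(x,0;\v k)}{S_\perp}\int d^2\v k'\,\frac{U(\zeta_0(\v k,\v k'))-U(\zeta_0(\v k',\v k))}{(\v k-\v k')^2}\,M(x,0;\v k'),
\end{equation}
with $U(\zeta)=W_{mm}(\zeta)=2\ln\zeta-\zeta-\ln(1-\zeta)$.

The meaning of this term is simple. The kernel is antisymmetric in $\v k\leftrightarrow\v k'$, so the number of gluons at a given $x$ does not change. For $|\v k|>|\v k'|$, Eq.~\eqref{z0} gives
\begin{equation}
1<\frac{\zeta_0(\v k,\v k')}{\zeta_0(\v k',\v k)}\le1+\frac{\v p^2}{\v k^2}.
\end{equation}
The kernel is thus finite at $\v k'\to\v k$, and it is positive for $|\v k|>|\v k'|$ since $U$ is increasing. For positive $M$, gluons are moved from larger to smaller transverse momenta. The effect is controlled by the occupation number and has no factor $1/Q^2$. Unless $M(x,0;\v k)$ vanishes, it is larger by a power than the correction found in \cite{two}.

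\section{The PDF and the sign of stimulated emission}

\subsection{The nonlinear term as a flux}

For $f=f(x)$ we have $\Delta_f=-\xi f'(x)+O(\xi^2)$, and the measured vertex becomes
\begin{equation}
J^a_{f,i}=-\hat p_i\,\frac{\v p^2}{s}\int dx\,f'(x)\,\rho^a(x,\v p).
\end{equation}
This is already of order $1/s$, so \eqref{key} is sufficient for the partner. Now it is $\sigma$ that drops out. The factor $\v p^2$ cancels the $1/\v p^2$ in \eqref{master}, and the $\v p$ integral puts the two charges at the same transverse point. Writing $\rho^a(x,\v p)=\int d^2\v b\,e^{-i\v p\cdot\v b}\rho^a(x,\v b)$ and integrating by parts in $x$, we obtain
\begin{equation}\label{flux}
\boxed{\ \frac{\partial G(x)}{\partial\eta}\bigg|_{NL}=\frac{\partial j(x)}{\partial x},\qquad j(x)=\frac{4\alpha_s}{s}\left[\int_0^1dx'\,D_8(x,x')+O(\epsilon^\beta\ln\epsilon)\right]\ }
\end{equation}
as a distribution in $x$ at fixed $E$. Here
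\begin{equation}
D_8(x,x')=\int d^2\v b\,\no{\rho^a(x,\v b)\rho^a(x',\v b)}
\end{equation}
is the color octet double gluon distribution \cite{DPD} at zero transverse distance.

Eq.~\eqref{flux} holds for any state that satisfies (a) and (b). A gluon loses longitudinal momentum by radiating into the window, and $j$ is the change of the resulting flux towards small $x$ caused by interference with other emitters. Induced scattering enters the Kompaneets equation in the same way \cite{Komp}.

The sign of $j$ depends on the state. A pair of gluons in a color representation with Casimir $C_R$ contributes to $D_8$ its (positive) density times $C_R/2-N_c$. This factor ranges from $-N_c$ for the singlet to $+1$ for the largest representation. In general, therefore, the correction is neither of a fixed sign nor suppressed by $1/(N_c^2-1)$.

\subsection{Uncorrelated gluons -- the two regions of the GPD}

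The integral $H(x,x')=\int d^2\v k\,M(x,x';\v k)$ is the gluon GPD \cite{Diehl}, written in terms of the momentum fractions of the two gluons and normalized so that $H(x,x)=xG(x)$. Positive $x'$ is the DGLAP region and negative $x'$ is the ERBL region. Integrating the trace of \eqref{wick} over $\v l$, $\v k$ and $\v k'$ gives $(2\pi)^2xx'D_8$. Hence
\begin{equation}\label{pv}
j(x)=\frac{2\alpha_sN_c}{N_c^2-1}\frac{1}{Q^2S_\perp}\int_0^1\frac{dx'}{x'}\Big[H^2(x,x')-H^2(x,-x')\Big].
\end{equation}
This is the principal value of $\int_{-1}^1H^2dx'/x'$. Each region separately diverges when $H(x,0)\neq0$, so the ERBL region cannot be left out once the longitudinal momenta are unrestricted.

Two limits are immediate. Suppose first that $H$ is concentrated at $x'\approx x$, as happens when the gluon wavelength is shorter than the longitudinal size of the projectile. If the width of the peak is a fixed fraction of $x$, the integral in \eqref{pv} is $(c_0/2)[xG]^2$ with a positive constant $c_0$. Since $Q^2=xs$,
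\begin{equation}
\frac{\partial[xG]}{\partial\eta}\bigg|_{NL}=-c_0\frac{\alpha_sN_c}{N_c^2-1}\frac{1}{Q^2S_\perp}\Big(1-x\frac{\partial}{\partial x}\Big)[xG]^2.
\end{equation}
For flat $xG$, which was assumed at this step in \cite{two}, this is the nonlinear term of \eqref{DKL}.

Suppose instead that the gluons form a boost invariant classical field, as in the McLerran-Venugopalan model \cite{MV}. Then $F(x,\v k)$ does not depend on $x$, we have $H(x,-x')=H(x,x')$, and $j=0$. The correction vanishes although the gluons are Bose enhanced. The reason is that such a field is real in transverse coordinate space and has no local color charge, $f^{abc}F^b_iF^c_i=0$.

At small $x$ the result is thus decided by the deviation from boost invariance, which we now take into account.

\subsection{Small $x$ -- antishadowing}

Lorentz invariance relates the two regions of the GPD. It implies the double distribution representation \cite{DD,Diehl}, in which $H(x,x')$ is a superposition of even functions of $ux+(1-u)x'$ with $0<u<1$. (The additional $D$-term is $O(x)$ for $|x'|\sim x$ and can be neglected.) We take the double distribution to have Regge behavior, so that $xG\propto x^{-\lambda}$ with $0<\lambda<1$. For small $x$ and $x'$ this gives
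\begin{equation}\label{dd}
H(x,tx)=xG(x)\,g(t),\qquad g(t)=\int_0^1du\,h(u)\,|u+(1-u)t|^{-\lambda}.
\end{equation}
The profile $h$ can be any bounded real function with unit integral. It need not be positive. For $x\to0$, Eq.~\eqref{pv} becomes
\begin{equation}\label{jC}
j=\frac{2\alpha_sN_c}{N_c^2-1}\frac{[xG]^2}{Q^2S_\perp}\,C,\qquad C=\int_0^\infty\frac{dt}{t}\big[g^2(t)-g^2(-t)\big].
\end{equation}
The integral converges because $g$ is bounded, H\"older continuous at $t=0$, and $O(|t|^{-\lambda})$ at large $|t|$.

The sign of $C$ follows from a Mellin transform. For $0<{\rm Re}\,z<\lambda$, rescaling $t$ at fixed $u$ gives
\begin{equation}\label{mellin}
\tilde g(z)\equiv\int_0^\infty dt\,t^{z-1}g(t)=B(z,\lambda-z)\int_0^1du\,h(u)\,u^{z-\lambda}(1-u)^{-z},
\end{equation}
where $B$ is the Euler beta function. For $g(-t)$ the $u$ integral is the same, while the beta function is replaced by
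\begin{equation}
\int_0^\infty dt\,t^{z-1}|1-t|^{-\lambda}=B(z,1-\lambda)+B(\lambda-z,1-\lambda)=c(z)\,B(z,\lambda-z).
\end{equation}
By the reflection formula for the gamma function,
\begin{equation}
c(z)=\frac{\sin\pi(\lambda-z)+\sin\pi z}{\sin\pi\lambda}=\frac{\cos\pi(z-\lambda/2)}{\cos(\pi\lambda/2)}.
\end{equation}
The transform of the ERBL region is thus $c(z)\tilde g(z)$, with $c$ independent of the profile. On the line $z=\kappa+i\nu$ with $0<\kappa<\lambda$,
\begin{equation}\label{c2}
|c(z)|^2-1=\frac{\sin\pi\kappa\,\sin\pi(\lambda-\kappa)+\sinh^2\pi\nu}{\cos^2(\pi\lambda/2)}>0.
\end{equation}
Plancherel's theorem gives
\begin{equation}
\int_0^\infty\frac{dt}{t}\,t^{2\kappa}\big[g^2(t)-g^2(-t)\big]=-\int_{-\infty}^\infty\frac{d\nu}{2\pi}\big(|c(z)|^2-1\big)|\tilde g(z)|^2.
\end{equation}
We now let $\kappa\to0$. The first term in \eqref{c2} survives this limit, because
\begin{equation}
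\int\frac{d\nu}{2\pi}|\tilde g(\kappa+i\nu)|^2=\int_0^\infty dt\,t^{2\kappa-1}g^2(t)=\frac{R^2}{2\kappa}+O(1),\qquad R\equiv g(0)=\frac{H(x,0)}{xG(x)}.
\end{equation}
Here $R$ is the usual skewness ratio. Altogether
\begin{equation}\label{sign}
C=-\pi R^2\tan\frac{\pi\lambda}{2}-\lim_{\kappa\to0}\int\frac{d\nu}{2\pi}\frac{\sinh^2\pi\nu}{\cos^2(\pi\lambda/2)}\,|\tilde g(\kappa+i\nu)|^2\ <\ -\pi R^2\tan\frac{\pi\lambda}{2}.
\end{equation}
The inequality is strict by Fatou's lemma, since \eqref{mellin} continues analytically to the imaginary axis and is not identically zero. The ERBL region therefore dominates for every profile.

For the profile $h\propto[u(1-u)]^{1+\lambda}$, which gives the standard small $x$ GPD of \cite{Shuvaev} (Eq.~(22) there), the integral can be done. In this case
\begin{equation}
\tilde g(z)=R\,\frac{\Gamma(z)\Gamma(2+z)\Gamma(\lambda-z)\Gamma(2+\lambda-z)}{\Gamma(\lambda)\Gamma(2+\lambda)},\qquad R=\frac{\Gamma(4+2\lambda)}{\Gamma(2+\lambda)\Gamma(4+\lambda)}.
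\end{equation}
We use $|\Gamma(i\nu)\Gamma(2+i\nu)|^2\sinh^2\pi\nu=\pi^2(1+\nu^2)$ and Barnes' first lemma,
\begin{equation}
\int\frac{d\nu}{2\pi}\,|\Gamma(a+i\nu)\Gamma(b+i\nu)|^2=\frac{\Gamma(2a)\Gamma(2b)\Gamma^2(a+b)}{\Gamma(2a+2b)}.
\end{equation}
Shifting $a\to a+1$ inserts $a^2+\nu^2$ in the integrand. It follows that an insertion of $\nu^2$ multiplies the right hand side by $ab/(2a+2b+1)$. With $a=\lambda$ and $b=2+\lambda$ we get
\begin{equation}\label{closed}
C=-R^2\left[\pi\tan\frac{\pi\lambda}{2}+\frac{\pi^2}{\cos^2\frac{\pi\lambda}{2}}\,\frac{(1+\lambda)(5+\lambda)}{5+4\lambda}\,\frac{\Gamma(2\lambda)\Gamma(4+2\lambda)\Gamma^2(2+2\lambda)}{\Gamma^2(\lambda)\Gamma^2(2+\lambda)\Gamma(4+4\lambda)}\right].
\end{equation}
At small $\lambda$ the two terms are equal and $C\approx-\pi^2\lambda$. This vanishes in the boost invariant limit, as it should. The coefficient grows quickly with $\lambda$: at $\lambda=1/2$ it is $C=-(512/105\pi)^2(\pi+352/105)\approx-15.6$.

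Finally, at fixed $E$ the flux \eqref{jC} is proportional to $x^{-1-2\lambda}$. Eq.~\eqref{flux} then gives
\begin{equation}\label{anti}
\boxed{\ \frac{\partial[xG]}{\partial\ln Q^2}\bigg|_{NL}=+\,2(1+2\lambda)\,|C|\,\frac{\alpha_sN_c}{N_c^2-1}\,\frac{[xG]^2}{Q^2S_\perp}\ }
\end{equation}
at leading order in $\alpha_s$ for fixed $\lambda$. The parametric form is that of \eqref{DKL}, but the sign is reversed.

\section{The leading twist part and the DGLAP equation}

So far we have excluded gluons with transverse momenta of order $Q$ and above. The LCWF does contain them, since a gluon with fraction $x/\zeta$ may have $\v k^2$ as large as $Q^2/\zeta$. They are the origin of the shift in \eqref{DKL}. However, they are produced in color correlated pairs, and so they also contribute to the four-field term.

At small $\zeta$ the shift comes from the ``real'' term, which is the term $f(p)$ in \eqref{Df}. According to \eqref{master},
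\begin{equation}\label{real}
\frac{\partial[xG]}{\partial\ln Q^2}\bigg|_{real}=\frac{\alpha_s}{\pi}\langle J^{a\dagger}_i(p)J^a_i(p)\rangle_E,\qquad\xi=x,\quad\v p^2=Q^2,
\end{equation}
averaged over $\hat{\v p}$. In the rest of \eqref{Df}, the difference $f(k-p)-f(k)$ removes the soft singularity, so the last emission yields no logarithm of $x$. We set $Y=\ln1/x$.

\subsection{The cancellation at order $\alpha_s^2$}

Take the initial state to be one gluon with $k=(1,\v 0)$, and let $Q^2\gg2P^+E_0$. At first order $G=\delta(1-x)+\ab\eta\hat P(x)$. The moments of the kernel follow from \eqref{lin} with $f=x^\omega$:
\begin{equation}
P_\omega=\int_0^{1/2}d\zeta\,P(\zeta)\big[\zeta^\omega+(1-\zeta)^\omega-1\big]=\frac1\omega-\frac{11}{12}+O(\omega).
\end{equation}
The shift adds to $\partial G/\partial\ln Q^2$ the convolution of $\ab\hat P(\zeta)\ln(1/\zeta)$ with $\ab\hat P$. Its moments are $-\ab^2P_\omega\,dP_\omega/d\omega=\ab^2[\omega^{-3}-\frac{11}{12}\omega^{-2}+O(\omega^{-1})]$. In $x$ space this is
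\begin{equation}\label{shift}
\frac{\partial[xG]}{\partial\ln Q^2}\bigg|_{shift}=\ab^2\Big[\frac12Y^2-\frac{11}{12}Y+O(1)\Big].
\end{equation}

At the same order, the four-field part of \eqref{real} is the interference between emissions of $p$ from the two daughters of the first splitting. Let the softer daughter end up with momentum $(z,\v q)$, where $x\ll z<1/2$. It was produced with transverse momentum $\v q$ in one amplitude and $\v q'=\v q+\v p$ in the other. The emission of $p$ is eikonal. The pair is in the adjoint representation, so the color factor is $2T_1^aT_2^a=-N_c$. Using \eqref{vv} for the first splitting,
\begin{equation}\label{int}
\no{J^\dagger J}=-N_c\frac{\ab}{\pi}\int^{1/2}dz\,P(z)\int d^2\v q\,\frac{\v q\cdot\v q'}{\v q^2\,\v q'^2}\,\theta(zs-\v q^2)\,\theta(zs-\v q'^2).
\end{equation}
Dropping the second step function changes the transverse integral by $O(\sqrt{x/z})$. The angular average of $\v q\cdot\v q'/\v q'^2$ is $\theta(\v q^2-\v p^2)$, so this integral equals $\pi\ln(zs/Q^2)=\pi\ln(z/x)$. The corrections to the eikonal vertex are of relative order $x/z$. Both errors are integrable with the measure $dz/z$. The region $z\lesssim x$ also gives no logarithm, since there the condition $\v q^2<zs$ makes the transverse integral $O(\sqrt{z/x})$. Therefore
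\begin{equation}\label{cancel}
\frac{\partial[xG]}{\partial\ln Q^2}\bigg|_{real,\,NL}=-\ab^2\left[\int_x^{1/2}dz\,P(z)\ln\frac zx+O(1)\right]=-\ab^2\Big[\frac12Y^2-\frac{11}{12}Y+O(1)\Big],
\end{equation}
where we used $\int_0^{1/2}dz\,[P(z)-1/z]=\ln2-11/12$.

This contribution has neither the factor $1/Q^2S_\perp$ nor the factor $1/(N_c^2-1)$. It cancels both the double and the single logarithm in \eqref{shift}. Physically, a gluon with transverse momentum $Q$ does not resolve a pair of size $1/|\v q|\ll1/Q$. The linear term counts the charges of the two daughters separately, and the four-field term restores the charge of their parent.

\subsection{All orders -- the leading logarithms}

We now extend this to all orders for a color singlet projectile. The argument is a power counting one, of the type usual in leading logarithmic resummations.

Consider a vertex with momentum $(\xi,\v p)$, followed by one with higher frequency and much smaller transverse momentum $\v k$. The later gluon has a longitudinal fraction below $\xi\v k^2/\v p^2$. It therefore couples to the gluons of the earlier vertex through their total charge density $\rho^a(\v k)$. The earlier vertex is a color singlet and commutes with $\rho^a(\v 0)$. Its commutator with $\rho^a(\v k)$ only measures the change of the vertex function under a shift of transverse momenta by $\v k$.

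For an eikonal vertex with amplitude $\v w(\v p)$,
\begin{equation}\label{X}
X=\frac{\sqrt{\alpha_s}}{\pi}\int\frac{d\xi}{\sqrt\xi}\,d^2\v p\;w_i(\v p)\,a_i^{\dagger b}(p)\rho^b(\v p),
\end{equation}
this is explicit. From $[\rho^a(\v k),\rho^b(\v p)]=if^{abc}\rho^c(\v p+\v k)$ and $[\rho^a(\v k),a^{\dagger b}(\v p)]=if^{abc}a^{\dagger c}(\v p-\v k)$,
\begin{equation}\label{K}
K^a\equiv[\rho^a(\v k),X]=\frac{\sqrt{\alpha_s}}{\pi}\,if^{abc}\int\frac{d\xi}{\sqrt\xi}\,d^2\v p\,\big[w_i(\v p)-w_i(\v p+\v k)\big]a_i^{\dagger b}(p)\rho^c(\v p+\v k).
\end{equation}
The bracket is of relative order $|\v k|/|\v p|$, except in a shell of that relative thickness at a sharp cutoff. The full vertex \eqref{J} varies on the same transverse scale, so its commutator is also power suppressed.

At any fixed order, a configuration with some $|\v p|\gg Q$ has a wide gap in transverse momenta somewhere above $Q$. With power accuracy, the vertices above the gap can be moved through all later vertices below it, and through $J$ in \eqref{real}. They then cancel between the wave function and its conjugate by unitarity. In the same way, vertices with $|\v p|$ far below the inverse size of the projectile can be moved to act first, and they annihilate a color singlet. The transverse integrals thus converge without the help of the frequency limits, and cannot produce powers of $Y$.

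Each power of $\alpha_s$ is therefore accompanied by at most one power of $Y$. The terms $(\ab Y)^n$ come from strongly ordered longitudinal fractions at fixed transverse momenta. In this region frequency ordering is the same as ordering in $\xi$, and all vertices have the form \eqref{X} with $\v w=\v p/\v p^2$. Eq.~\eqref{real} becomes
\begin{equation}\label{phi}
\frac{\partial[xG]}{\partial\ln Q^2}=\frac{\alpha_s}{\pi}\,\varphi(Y,|\v k|=Q),\qquad\varphi(y,\v k)=\langle\rho^a(-\v k)\rho^a(\v k)\rangle,
\end{equation}
where $\rho$ now includes the gluons with fractions above $e^{-y}$.

The rest of the calculation is standard. Adding a slice $dy$ changes $\varphi$ by
\begin{equation}
d\varphi=\langle K^{a\dagger}K^a\rangle+{\rm Re}\,\big\langle\rho^a(-\v k)\big(2X^\dagger K^a-[\rho^a(\v k),X^\dagger X]\big)\big\rangle.
\end{equation}
Let $\delta\v w=\v w(\v p)-\v w(\v p+\v k)$. Averaging over the vacuum of the slice gives
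\begin{align}
\langle K^{a\dagger}K^a\rangle&=\frac{\ab}{\pi}dy\int d^2\v p\,(\delta\v w)^2\,\varphi(\v p+\v k),\\
2X^\dagger K^a-[\rho^a(\v k),X^\dagger X]&=\frac{\alpha_s}{\pi^2}dy\int d^2\v p\,(\delta\v w)^2\,if^{abc}\rho^b(-\v p)\rho^c(\v p+\v k).
\end{align}
The weight $(\delta\v w)^2=\v k^2/[\v p^2(\v p+\v k)^2]$ is symmetric under $\v p\to-\v p-\v k$. The product of charges in the second line can thus be replaced by half their commutator, which turns $if^{abc}\rho^b\rho^c$ into $-\frac{N_c}{2}\rho^a(\v k)$. We obtain
\begin{equation}\label{bfkl}
\frac{\partial\varphi(y,\v k)}{\partial y}=\frac{\ab}{\pi}\int d^2\v q\,\frac{\v k^2}{\v q^2(\v q-\v k)^2}\Big[\varphi(y,\v q)-\frac12\varphi(y,\v k)\Big],
\end{equation}
which is the BFKL equation \cite{BFKL}.

This answers the question posed in \cite{two}. For $xG\propto x^{-\omega}(Q^2)^\gamma$, the linear term of \eqref{DKL} alone gives at small $\omega$
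\begin{equation}
\gamma=\frac{\ab}{\omega-\gamma}=\frac{\ab}{\omega}+\frac{\ab^2}{\omega^3}+\frac{2\ab^3}{\omega^5}+\dots,
\end{equation}
with a branch point at $\omega=2\sqrt{\ab}$. With the four-field term included, $\gamma$ is the anomalous dimension of \eqref{bfkl} \cite{Jar},
\begin{equation}
\gamma=\frac{\ab}{\omega}+2\zeta_3\Big(\frac{\ab}{\omega}\Big)^4+\dots,
\end{equation}
with a branch point at $\omega=4\ab\ln2$. None of the double logarithms generated by the shift survives.

We note that \cite{three} finds, for the BO evolution of the charge correlator, an intercept about three times smaller than that of \eqref{bfkl}. Our result does not agree with it. The derivative in \cite{three} is calculated at a fixed longitudinal cutoff on $\rho$, whereas the cutoff in \eqref{phi} moves with $E$ at fixed $Q$. This may be the origin of the difference, but we have not traced it in detail.

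\section{Conclusions}

We have calculated the four-field term in the BO evolution of gluon distributions without the dilute approximation. For the PDF its power suppressed part is the derivative of the flux \eqref{flux}, for any state that satisfies assumptions (a) and (b). For uncorrelated gluons the flux is the difference between the DGLAP and ERBL regions of the squared GPD. The shadowing-like correction of \cite{two} arises when the first region dominates. At small $x$, Lorentz invariance and Regge behavior force the second to dominate. The leading twist part of the same term cancels the logarithms due to the shifted scale. For uncorrelated gluons at small $x$, keeping the leading order in $\alpha_s$ in each term, Eq.~\eqref{DKL} is replaced by
\begin{equation}
\frac{\partial[xG(x,Q^2)]}{\partial\ln Q^2}=\ab\int_x^1d\zeta\,\hat P(\zeta)\,\frac x\zeta G\Big(\frac x\zeta,Q^2\Big)+2(1+2\lambda)|C|\,\frac{\alpha_sN_c}{N_c^2-1}\frac{[xG]^2}{Q^2S_\perp},
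\end{equation}
with $C$ given by \eqref{sign}, or by \eqref{closed} for the standard profile. For the TMD the leading nonlinear effect is the redistribution in transverse momentum \eqref{tmd}, which has no factor $1/Q^2$.

These results have some limitations. Like those of \cite{two}, they refer to distributions defined with a sharp frequency cutoff in the LCWF \eqref{psi}. A physical cross section also requires the corresponding corrections to the hard part. The term \eqref{tmd} is especially sensitive to the cutoff, since it comes from vertices in which all three frequencies are comparable. The correlators in Sections 2 and 3 are those of the state at frequency $E$, and we have not derived their own evolution. Nor have we calculated the power corrections of order $\alpha_s^2$, which include the GLR term. Since $C$ vanishes linearly in $\lambda$, these can no longer be neglected when $\lambda$ is as small as the BFKL intercept. Combining them with \eqref{anti} is the natural next step.

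\end{document}
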